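\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Gjn}{{\mathcal G}_j^{\,n}}
\newcommand{\GGjn}{{\mathbb G}_j^n}
\newcommand{\TGjn}{\widetilde{\mathbb G}_j^n}
\newcommand{\Hjn}{{\mathcal H}_j^{\,n}}

\begin{document}

\title{A short proof of the Green's function bounds\\
for the Lax-Wendroff and Beam-Warming schemes}
\author{Claude}
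\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Coulombel's pointwise bounds for the Green's function of the
Lax-Wendroff and Beam-Warming schemes. It rests on one inequality for the amplification
factor and one integration by parts, which compare the Green's function with a damped Airy
function. On the oscillatory side, the bound printed in arXiv:2201.02371 is false. We show
this, and we prove a corrected bound that suffices for all the applications made there.
\end{abstract}
\bigskip

Throughout, $n$ belongs to $\N^*=\{1,2,\dots\}$ and $j$ to $\Z$. We write $C$ and $c$ for
positive constants whose values can change at each occurrence. They depend only on the
sequence $a$ introduced below. Horizontal lines in $\C$ are oriented from left to right.

\section{Introduction and main result}
\label{section1}

\subsection{Introduction}

One time step of an explicit finite difference scheme for the transport equation is a
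convolution $u\mapsto a\star u$ with a finitely supported sequence $a$. If $\lambda$ is the
Courant number, the nonzero coefficients of the Lax-Wendroff scheme are:
$$
(a_{-1},a_0,a_1)=\Big(\frac{\lambda^2-\lambda}{2},\ 1-\lambda^2,\
\frac{\lambda^2+\lambda}{2}\Big),\qquad \lambda\in(0,1),
$$
and those of the Beam-Warming scheme are:
$$
(a_0,a_1,a_2)=\Big(\frac{(1-\lambda)(2-\lambda)}{2},\ \lambda(2-\lambda),\
\frac{\lambda^2-\lambda}{2}\Big),\qquad \lambda\in(0,1)\cup(1,2).
$$
The Green's function $\mathcal G^{\,n}:=a\star\dots\star a$ ($n$ factors) is the kernel of
$n$ time steps. For both schemes it decays rapidly on one side of the characteristic
$j=\lambda n$ and carries a train of damped oscillations on the other side. Coulombel
\cite{C} described the two sides by pointwise bounds, and the purpose of this note is to
obtain that description by a much shorter route.

\subsection{A reminder on earlier work}

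Thom\'ee \cite{Thomee} showed that dispersive schemes such as these are unstable in the
maximum norm, and Hedstrom \cite{H65,H66} found that $\sum_j|\Gjn|$ grows like $n^{1/8}$.
Solutions with data of bounded variation nevertheless stay bounded, by a theorem of Estep,
Loss and Rauch \cite{ELR}. The local limit theorem of Randles and Saloff-Coste \cite{RSC1}
approximates $\Gjn$ by a rescaled Airy function. Its error is $o(n^{-1/3})$ uniformly in $j$,
which does not allow summation over $j$.

The main theorem of \cite{C} is designed to give summable errors. Its proof treats five
ranges of $j$ separately. It uses van der Corput's lemma, four contours (one of which has six
segments), and a chain of simplifications of a saddle point integral. Coulombel and Faye
\cite{CFshock} build on this analysis in their study of discrete shock profiles, and we know
of no shorter proof. The local limit theorems with generalized Gaussian remainders in
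\cite{CFllt,ARV} concern the parabolic case and do not cover the schemes above.

\subsection{Main result}

We work under the same hypothesis as \cite{C}.

\begin{assumption}
\label{hyp}
The sequence $a:\Z\to\C$ has finite support, and its amplification factor
$\widehat F_a(\theta):=\sum_\ell a_\ell\,\ee^{\ii\ell\theta}$ has modulus less than $1$ for
real $\theta$ with $0<|\theta|\le\pi$. For some $\alpha\in\R$, $c_3\in\R\setminus\{0\}$ and
$c_4>0$, we have:
$$
\widehat F_a(\theta)=\exp\big(\ii\alpha\theta-\ii c_3\theta^3-c_4\theta^4+O(\theta^5)\big)
\qquad\text{as }\theta\to0\text{ in }\C.
$$
\end{assumption}

Both schemes satisfy it with $\alpha=\lambda$. Suppose that $c_3>0$, and set:
$$
d:=j-\alpha n,\qquad x:=\frac{d}{n^{1/3}},\qquad y:=\frac{d}{n^{1/2}},\qquad
\sigma:=(3c_3n)^{1/3},\qquad \beta:=\frac{c_4}{9c_3^2}.
$$
Recall that the Airy function is given, for any $h>0$, by:
\begin{equation}
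\label{defAi}
\Ai(X)=\frac1{2\pi}\int_{\R+\ii h}\ee^{\ii(Xz+z^3/3)}\dd z .
\end{equation}
For $d<0$ we consider three approximations of $\Gjn$:
\begin{align*}
\Hjn&:=\frac{\ee^{-\beta y^2}}{\sigma}\,\Ai\Big(\frac d\sigma\Big),\\
\GGjn&:=\frac{\ee^{-\beta y^2}}{\pi}\,\cos\psi\int_{-U}^{U}\ee^{-\sqrt{3c_3n|d|}\,u^2}\dd u,\\
\TGjn&:=\frac{\ee^{-\beta y^2}}{\pi}\,\Re\Big(\ee^{\ii\psi}\int_{-U}^{U}
\ee^{-\sqrt{3c_3n|d|}\,u^2+c_3n\,\ee^{-\ii\pi/4}u^3}\dd u\Big),
\end{align*}
where:
$$
\psi:=\frac{2|d|^{3/2}}{3\sqrt{3c_3n}}-\frac\pi4,\qquad U:=\sqrt{\frac{2|d|}{3c_3n}}.
$$
All three come from \cite{C}. There $\GGjn$ is the leading term in the main theorem, and the
integral in $\TGjn$ is an intermediate stage of the proof. The function $\Hjn$ is proposed on
numerical grounds, and the estimate of $\Gjn-\Hjn$ is left open.

\begin{theorem}
\label{thm}
Let Assumption \ref{hyp} hold with $c_3>0$. There are $C,c>0$ such that, for all $n\in\N^*$
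and $j\in\Z$, the following bounds hold. If $j-\alpha n\ge0$, then:
\begin{equation}
\label{bound1}
|\Gjn|\le\frac{C}{n^{1/3}}\min(1,x^{-1/4})\,\ee^{-cx^{3/2}}.
\end{equation}
If $j-\alpha n<0$, then:
\begin{align}
|\Gjn-\Hjn|&\le\frac{C}{n^{1/2}}\,\ee^{-cy^2},\label{boundH}\\
|\Gjn-\GGjn|&\le\frac{C}{n^{1/3}}\min(1,|x|^{-7/4})\,\ee^{-cy^2}
+\frac{C}{n^{1/2}}\,\ee^{-cy^2},\label{bound2}\\
|\Gjn-\TGjn|&\le\frac{C}{n^{1/3}}\min(1,|x|^{-1})\,\ee^{-c|x|^{3/2}}
+\frac{C}{n^{1/2}}\,\ee^{-cy^2}.\label{bound3}
\end{align}
For $c_3<0$, the same statements hold with $\alpha n-j$ in place of $j-\alpha n$ and $|c_3|$
in place of $c_3$ everywhere.
\end{theorem}

\begin{corollary}
\label{coro}
Under Assumption \ref{hyp} with $c_3>0$, we have for all $n\in\N^*$:
$$
\sum_{j\ge\alpha n}|\Gjn|+\sum_{j<\alpha n}|\Gjn-\GGjn|\le C.
$$
\end{corollary}

Theorem \ref{thm} departs from the printed statement of \cite[Theorem 1]{C}, and it has to.
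That statement consists of \eqref{bound1} and, for $j-\alpha n<0$, of the bound:
\begin{equation}
\label{printed}
|\Gjn-\GGjn|\le\frac{C}{n^{1/3}}\min(1,|x|^{-1})\,\ee^{-c|x|^{3/2}}.
\end{equation}
\emph{The bound \eqref{printed} is false for every admissible sequence $a$}, as we prove in
Proposition \ref{prop:false}. The slip is in the last step of the proof of
\cite[Proposition 4]{C}. Terms containing $\ee^{-cy^2}$ are absorbed there into a term
containing $\ee^{-c|x|^{3/2}}$, although $y^2=|d/n|^{1/2}|x|^{3/2}$ and $|d/n|$ may be
arbitrarily small.\footnote{All our references to \cite{C} are to the arXiv text of January
2022. We have not been able to compare it with the journal text. We recall, without having
been able to check it, that a corrected bound of the form \eqref{bound3} appears in the
journal version or in \cite[Appendix A]{CFshock}. We claim no priority for the correction.}

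Without that step, the argument of \cite{C} gives \eqref{bound2} and \eqref{bound3}, so
Theorem \ref{thm} has the full strength of what is established there. In particular, since
$n^{-1/2}=|y|/|d|$, the bound \eqref{bound2} implies \eqref{printed} with $\ee^{-cy^2}$ in
place of $\ee^{-c|x|^{3/2}}$. It therefore implies \eqref{printed} itself in the two ranges
that the slip does not affect, namely $|x|\le1$ and $|d|\ge\omega_0n$ with $\omega_0>0$ fixed.
Corollary \ref{coro} is \cite[Corollary 1]{C}, unchanged.

Our proof integrates the amplification factor along horizontal lines only. The key step is to
turn the dissipation $\ee^{-nc_4\theta^4}$ continuously into the constant $\ee^{-\beta y^2}$.
The two agree at the critical points of the cubic phase, so a single integration by parts
controls the change, even when these points merge.

Several ingredients are borrowed. Shifting a whole period of the Fourier integral into the
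complex plane is a standard device, see \cite{BT,RSC2}. The integral $I(1)$ below is a
generalized Airy function, which serves as a model for difference schemes in \cite{H75,CH}.
Subtracting the value of an amplitude at the critical points and then integrating by parts is
the idea behind Bleistein's method \cite{Bleistein}. Finally, the two rays used for the Airy
function in Lemma \ref{lem:airy} correspond to the two oblique segments of the contour in
\cite{C}.

Replacing $(a_\ell)$ by $(a_{-\ell})$ changes $(\alpha,c_3,c_4,\Gjn)$ into
$(-\alpha,-c_3,c_4,\mathcal G^{\,n}_{-j})$, so we assume $c_3>0$ from now on. Section
\ref{section2} proves \eqref{bound1} and Section \ref{section3} proves
\eqref{boundH}--\eqref{bound3}. Section \ref{section4} contains the proof of Corollary
\ref{coro} and the disproof of \eqref{printed}.

\section{Proof of the main result. I. The rapidly decaying side}
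\label{section2}

\subsection{An inequality for the amplification factor}

Set $\omega:=d/n$, so that $n\omega^2=y^2$, and consider the entire function:
$$
f(\theta):=\ee^{\ii\alpha\theta}\,\widehat F_a(-\theta).
$$
Near $0$ it equals $\exp(\ii c_3\theta^3-c_4\theta^4+O(\theta^5))$. We have
$(\ee^{\ii\omega\theta}f(\theta))^n=\sum_\ell\mathcal G_\ell^{\,n}\,\ee^{\ii(j-\ell)\theta}$,
and integrating this finite sum term by term gives:
\begin{equation}
\label{fourier}
\forall\,\eta\in\R,\qquad
\Gjn=\frac1{2\pi}\int_{-\pi+\ii\eta}^{\pi+\ii\eta}
\big(\ee^{\ii\omega\theta}f(\theta)\big)^n\dd\theta .
\end{equation}
We always write $\theta=t+\ii\eta$ with $t$ and $\eta$ real. Then:
\begin{equation}
\label{realparts}
\Re(\ii\theta^3)=-3\eta t^2+\eta^3,\qquad
\Re(\theta^4)=t^4-6t^2\eta^2+\eta^4\ge\tfrac12t^4-17\eta^4 .
\end{equation}

\begin{lemma}
\label{lem:symbol}
There are $b\in(0,c_4/4]$ and $B>0$ such that:
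\begin{equation}
\label{symbol}
\forall\,t\in[-\pi,\pi],\quad\forall\,\eta\in\R,\qquad
|f(t+\ii\eta)|\le\exp\big(-3c_3\eta t^2-bt^4+B|\eta|^3\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{realparts} and the expansion of $f$, the inequality holds with $b=c_4/4$ and
$B=c_3+1$ on a small square $|t|,|\eta|\le\delta<\pi$. It stays true there if we lower $b$ or
raise $B$.

Since $|f(t)|<1$ on the compact set $\delta\le|t|\le\pi$, we can lower $b$ so that
\eqref{symbol} is strict on this set when $\eta=0$. By continuity, \eqref{symbol} then holds
for $|t|\le\pi$ and $|\eta|\le\eta_0$, with some $\eta_0\in(0,\delta]$.

Finally, $a$ has finite support, so $|f(t+\ii\eta)|\,\ee^{3c_3\eta t^2+bt^4}\le\ee^{C(1+|\eta|)}$
for $|t|\le\pi$ and all $\eta$. For $B$ large, this is at most $\ee^{B|\eta|^3}$ whenever
$|\eta|\ge\eta_0$.
\end{proof}

\subsection{Conclusion}

Let $x\ge0$. For any $\eta>0$, \eqref{fourier} and \eqref{symbol} give:
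$$
|\Gjn|\le\ee^{-d\eta+Bn\eta^3}\int_\R\ee^{-3c_3n\eta t^2}\dd t
=\frac{C}{\sqrt{n\eta}}\,\ee^{-d\eta+Bn\eta^3}.
$$
Take $\eta=\varepsilon n^{-1/3}\sqrt{1+x}$ with $\varepsilon:=(2B)^{-1/2}$. The prefactor
becomes $Cn^{-1/3}(1+x)^{-1/4}$, and the exponent becomes
$\frac\varepsilon2(1-x)\sqrt{1+x}\le C-cx^{3/2}$. This proves \eqref{bound1}.

\section{Proof of the main result. II. The oscillatory side}
\label{section3}

\subsection{Moving the dissipation out of the integral}

Since $a$ has finite support, we can fix $M\ge1$ such that $\Gjn=0$ whenever $|\omega|>M$. In
this subsection we assume $-M\le\omega<0$. For $s\in[0,1]$, define:
\begin{gather*}
E_s(\theta):=\exp\Big(\ii n(\omega\theta+c_3\theta^3)-s\,nc_4\theta^4
-(1-s)\,n\beta\omega^2\Big),\\
I(s):=\frac1{2\pi}\int_{\R+\ii}E_s(\theta)\dd\theta .
\end{gather*}
For fixed $n$ and $j$, \eqref{realparts} shows that $E_s(t+\ii)=O(\ee^{-3c_3nt^2})$ uniformly
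in $s$. Hence $I$ is of class $\mathcal C^1$ on $[0,1]$ and can be differentiated under the
integral sign. The substitution $z=\sigma\theta$ and \eqref{defAi} give:
$$
I(0)=\Hjn .
$$
When $s>0$, the quartic term makes $E_s$ decay faster than exponentially in every horizontal
strip. By Cauchy's theorem, the integral of $E_s$ times a polynomial is then the same on all
horizontal lines. The next lemma selects a good one.

\begin{lemma}
\label{lem:line}
There are $\kappa,c>0$, depending only on $a$, such that for $0<s\le1$ the following bounds
hold on the lines $\Gamma_s:=\R+\ii s\kappa\omega$:
\begin{align}
|E_s(\theta)|&\le\ee^{-cn(\omega^2+s|\theta|^4)}&&\text{for }\theta\in\Gamma_s,\label{lineE}\\
|\ee^{\ii\omega\theta}f(\theta)|&\le\ee^{-c(\omega^2+|\theta|^4)}
&&\text{for }\theta\in\Gamma_1,\ |t|\le\pi.\label{linef}
\end{align}
\end{lemma}

\begin{proof}
Let $0<\kappa\le1$, $K:=\max(BM,17c_4M^2)$ and:
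$$
Q:=-\kappa\omega^2+3c_3\kappa|\omega|t^2-bt^4+K\kappa^2\omega^2 .
$$
By \eqref{symbol}, the left side of \eqref{linef} is at most $\ee^{Q}$. By \eqref{realparts}
with $\eta=s\kappa\omega<0$, the left side of \eqref{lineE} is at most
$\exp(nsQ-n(1-s)\beta\omega^2)$. Since:
$$
3c_3\kappa|\omega|t^2\le\frac b2t^4+\frac{9c_3^2}{2b}\kappa^2\omega^2,
$$
we can fix $\kappa$ so small that $Q\le-\frac\kappa2\omega^2-\frac b2t^4$. This gives both
bounds with $t^4$ in place of $|\theta|^4$. As $|\theta|^4\le2t^4+2M^2\omega^2$ on
$\Gamma_s$, it only remains to decrease $c$.
\end{proof}

Combining \eqref{lineE} with
$|\theta|^k\ee^{-cns|\theta|^4}\le C(ns)^{-k/4}\ee^{-cnst^4/2}$ and integrating in $t$, we get:
\begin{equation}
\label{moments}
\int_{\Gamma_s}|\theta|^k|E_s(\theta)|\dd t
\le\int_{\Gamma_s}|\theta|^k\ee^{-cn(\omega^2+s|\theta|^4)}\dd t
\le\frac{C\,\ee^{-cy^2}}{(ns)^{(k+1)/4}},\qquad k=1,3,5.
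\end{equation}

\begin{proposition}
\label{prop:main}
The bound \eqref{boundH} holds for $-M\le\omega<0$.
\end{proposition}

\begin{proof}
We first compare $\Gjn$ with $I(1)$, taking both integrals on $\Gamma_1$. Put:
$$
p:=\ee^{\ii\omega\theta}f(\theta),\qquad
q:=\ee^{\ii\omega\theta+\ii c_3\theta^3-c_4\theta^4},\qquad
m:=\ee^{-c(\omega^2+|\theta|^4)},
$$
with $c$ as in Lemma \ref{lem:line}. Then $q^n=E_1$, so $|q|\le m$ on $\Gamma_1$. Where
$|t|\le\pi$ we also have $|p|\le m$. There $\theta$ and $\omega$ stay in fixed bounded sets,
so $m\ge1/C$ and, by the expansion of $f$, $|p-q|\le C|\theta|^5$. Therefore:
$$
|p^n-q^n|\le n\,|p-q|\,m^{n-1}\le Cn|\theta|^5m^n\qquad\text{for }|t|\le\pi.
$$
Where $|t|>\pi$, we simply have $|q^n|\le n|\theta|^5m^n$. Thus \eqref{fourier} and
\eqref{moments} yield:
\begin{equation}
\label{step1}
|\Gjn-I(1)|\le Cn\int_{\Gamma_1}|\theta|^5m^n\dd t\le\frac{C}{\sqrt n}\,\ee^{-cy^2}.
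\end{equation}

We next compare $I(1)$ with $I(0)$. Because $c_4=9c_3^2\beta$, the factor
$\omega+3c_3\theta^2$ appears in both derivatives of $E_s$:
\begin{align*}
\partial_sE_s&=n\beta\,(\omega-3c_3\theta^2)(\omega+3c_3\theta^2)\,E_s,\\
\partial_\theta E_s+4nsc_4\theta^3E_s&=\ii n\,(\omega+3c_3\theta^2)\,E_s .
\end{align*}
For $s>0$, we insert the second identity into the first and integrate by parts on $\Gamma_s$:
\begin{align*}
I'(s)&=\frac{\beta}{2\pi\ii}\int_{\Gamma_s}(\omega-3c_3\theta^2)
\big(\partial_\theta E_s+4nsc_4\theta^3E_s\big)\dd\theta\\
&=\frac{\beta}{2\pi\ii}\int_{\Gamma_s}
\big(6c_3\theta+4nsc_4(\omega\theta^3-3c_3\theta^5)\big)E_s\dd\theta .
\end{align*}
By \eqref{moments}, $|I'(s)|\le C\big((ns)^{-1/2}+|\omega|\big)\ee^{-cy^2}$. We integrate over
$s\in(0,1]$ and use $|\omega|=|y|/\sqrt n$:
$$
|I(1)-\Hjn|\le\frac{C(1+|y|)}{\sqrt n}\,\ee^{-cy^2}\le\frac C{\sqrt n}\,\ee^{-cy^2/2}.
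$$
Together with \eqref{step1}, this is the claim.
\end{proof}

\subsection{The Airy function on the negative axis}

For $d<0$, set $r:=|d|/\sigma=(3c_3)^{-1/3}|x|$, so that $\psi=\frac23r^{3/2}-\frac\pi4$. The
substitution $v=\sigma u$ gives:
\begin{equation}
\label{scaled}
\big(\Hjn,\ \GGjn,\ \TGjn\big)
=\frac{\ee^{-\beta y^2}}{\sigma}\,\big(\Ai(-r),\ A(r),\ \widetilde A(r)\big),
\end{equation}
where, with $w:=\ee^{-\ii\pi/4}v^3/3$:
$$
A(r):=\frac{\cos\psi}{\pi}\int_{-\sqrt{2r}}^{\sqrt{2r}}\ee^{-\sqrt r\,v^2}\dd v,\qquad
\widetilde A(r):=\frac1\pi\Re\Big(\ee^{\ii\psi}
\int_{-\sqrt{2r}}^{\sqrt{2r}}\ee^{-\sqrt r\,v^2+w}\dd v\Big).
$$
We are left with three functions of one variable, which do not depend on the scheme.

\begin{lemma}
\label{lem:airy}
For all $r>0$, we have:
$$
|\Ai(-r)-\widetilde A(r)|\le C\ee^{-2r^{3/2}},\qquad
|\widetilde A(r)-A(r)|\le C\min(1,r^{-7/4}).
$$
\end{lemma}

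\begin{proof}
In \eqref{defAi} with $X=-r$, replace the line $\R+\ii$ by the two rays that start at
$-\ii\sqrt r$ and pass through $\pm\sqrt r$. This is allowed because, at $z=t+\ii h$ with
$1\le h\le|t|$ and $|t|$ large, the integrand has modulus
$\ee^{-h(t^2-h^2/3-r)}\le\ee^{-t^2/2}$. The left ray is $z=-\sqrt r+\ee^{-\ii\pi/4}v$ with
$v\le\sqrt{2r}$, and on it we have exactly:
$$
\ii\,(z^3/3-rz)=\tfrac23\,\ii\,r^{3/2}-\sqrt r\,v^2+w .
$$
By the symmetry $z\mapsto-\bar z$, the two rays give conjugate contributions. Hence:
$$
\Ai(-r)=\frac1\pi\Re\Big(\ee^{\ii\psi}\int_{-\infty}^{\sqrt{2r}}\ee^{-\sqrt r\,v^2+w}\dd v\Big).
$$
For $v\le-\sqrt{2r}$, the integrand has modulus at most
$\ee^{-2r^{3/2}}\ee^{-|v|^3/(3\sqrt2)}$. This proves the first bound.

Since $w$ is odd in $v$, we may replace $\ee^w$ by $\cosh w$ in $\widetilde A(r)$. We have
$|\cosh w-1|\le|w|^2\ee^{|w|}$, and $|w|\le\frac12\sqrt r\,v^2$ for $|v|\le\sqrt{2r}$. Thus:
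\[
|\widetilde A(r)-A(r)|\le\int_{-\sqrt{2r}}^{\sqrt{2r}}v^6\,\ee^{-\sqrt r\,v^2/2}\dd v
\le C\min(1,r^{-7/4}).\qedhere
\]
\end{proof}

\subsection{Conclusion}

Clearly $|A(r)|\le C\min(r^{1/2},r^{-1/4})$, so Lemma \ref{lem:airy} shows that $\Ai$ is
bounded on the negative axis. If $\omega<-M$, then $\Gjn=0$ and $y^2\ge n$, whence:
$$
|\Gjn-\Hjn|\le C\ee^{-\beta y^2}\le Cn^{-1/2}\ee^{-\beta y^2/2}.
$$
With Proposition \ref{prop:main}, this proves \eqref{boundH} for all $d<0$. Next,
\eqref{scaled} and Lemma \ref{lem:airy} give:
$$
|\Hjn-\GGjn|\le\frac{C}{n^{1/3}}\min(1,|x|^{-7/4})\,\ee^{-\beta y^2},\qquad
|\Hjn-\TGjn|\le\frac{C}{n^{1/3}}\,\ee^{-c|x|^{3/2}} .
$$
The factor $\min(1,|x|^{-1})$ can be inserted in the last bound at the cost of halving $c$.
Adding \eqref{boundH} to each bound, we obtain \eqref{bound2} and \eqref{bound3}. Theorem
\ref{thm} is proved.

\section{Consequences}
\label{section4}

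\subsection{On the summability of the remainders}

\begin{proof}[Proof of Corollary \ref{coro}]
If $g\ge0$ is nonincreasing on $[0,+\infty)$ and $0<h\le1$, then:
$$
\sum_{j\in\Z}h\,g(h|j-\alpha n|)\le2g(0)+2\int_0^{+\infty}g(X)\dd X .
$$
Each term on the right of \eqref{bound1} and \eqref{bound2} is at most $h\,g(h|j-\alpha n|)$,
with $h=n^{-1/3}$ or $h=n^{-1/2}$, and with $g(X)$ one of the integrable functions
$C\ee^{-cX^{3/2}}$, $C\min(1,X^{-7/4})$ and $C\ee^{-cX^2}$.
\end{proof}

Corollaries 2 and 3 of \cite{C} give the limit of $n^{-1/8}\sum_j|\Gjn|$ and the bound of
\cite{ELR} for data of bounded variation. Their proofs use the main theorem only through
Corollary \ref{coro}, so the failure of \eqref{printed} does not affect them.

\subsection{On the need for a correction}

Our last result shows that \eqref{printed} fails, and that the exponent $7/4$ in
\eqref{bound2} cannot be increased. We use the classical expansion
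\cite[equation (9.7.9)]{DLMF}, which played no part in the proof of Theorem \ref{thm}. With
$\psi=\frac23r^{3/2}-\frac\pi4$, it reads:
\begin{equation}
\label{airyexp}
\Ai(-r)=\frac{1}{\sqrt\pi\,r^{1/4}}\Big(\cos\psi+\frac{5\sin\psi}{48\,r^{3/2}}+O(r^{-3})\Big)
\qquad\text{as }r\to+\infty .
\end{equation}

\begin{proposition}
\label{prop:false}
Let Assumption \ref{hyp} hold with $c_3>0$. Let $g$ be a continuous function on $(0,+\infty)$
such that, for some $C$ and for all $n$ and $j$ with $j<\alpha n$:
$$
|\Gjn-\GGjn|\le n^{-1/3}g(|x|)+Cn^{-1/2}.
$$
Then $\limsup_{X\to+\infty}X^{7/4}g(X)>0$. In particular, no constants $C,c>0$ make
\eqref{printed} true.
\end{proposition}

\begin{proof}
Fix $r>0$ with $\cos(\frac23r^{3/2}-\frac\pi4)=0$, so that $A(r)=0$, and set
$\gamma:=(3c_3)^{1/3}$. Take $j=\lfloor\alpha n-r\sigma\rfloor$ and let $n\to+\infty$. Then
$d/\sigma\to-r$, $|x|\to\gamma r$ and $y\to0$. By \eqref{boundH} and \eqref{scaled}, we have
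$\sigma\Gjn\to\Ai(-r)$ and $\sigma\GGjn\to A(r)=0$. The hypothesis therefore gives:
$$
|\Ai(-r)|\le\gamma\,g(\gamma r).
$$
These values of $r$ form a sequence that tends to infinity. Along it, \eqref{airyexp} shows
that $r^{7/4}|\Ai(-r)|$ tends to $5/(48\sqrt\pi)>0$.
\end{proof}

\end{document}
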